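# Rigorous classification of wave trains in an excitable system with linear cross-diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the FitzHugh–Nagumo system with linear cross-diffusion on a circle and on an interval with impermeable ends, when its linear oscillations are fast compared with the nonlinear kinetics. For every length of the domain and every initial condition, we prove that the solution decays or approaches explicit wave trains of fixed-shape or multi-envelope type. The boundaries between reflecting waves, non-reflecting waves and decay are found exactly in this limit. For multi-envelope trains they are $(1+a)^2=33a$ and $(1+a)^2=15a$, where $a$ is the excitation threshold. We also prove that multi-envelope trains persist without the assumption of fast oscillations if $a$ is small.

## I. Introduction

Waves in excitable media usually annihilate when they meet each other or an impermeable boundary. Cross-diffusion can change this: the waves may reflect and pass through each other, and are then called quasi-solitons [1]. A basic model is

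$$
u_t=f(u)-kv+h_1v_{xx},\qquad v_t=\varepsilon u-h_2u_{xx},\tag{1}
$$

with $k,\varepsilon,h_1,h_2>0$ and FitzHugh–Nagumo kinetics

$$
f(u)=u(u-a)(1-u)=-au+\beta u^2-u^3,\qquad \beta=1+a,\quad 0<a<1 .
$$

Biktashev and Tsyganov [2] found envelope waves in (1), whose wavelets move more slowly than their envelope. Tsyganov and Biktashev [3] then classified the regimes by simulation. They distinguished fixed-shape, envelope and multi-envelope waves, each reflecting or non-reflecting. On a circle, their multi-envelope waves settle into a persistent train of envelopes. They left the theory open, suggested averaging over nearly linear wavelets, and asked whether the hierarchy of waves and groups of waves continues further.

Later work found similar regimes numerically in three-component systems [4]. Exact fixed-shape solutions are known for piecewise linear kinetics [5] and for specially designed polynomial kinetics [6]. We know of no published proof that (1) sustains multi-envelope waves, or of any of the boundaries between its regimes.

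Our approach has several precedents. Resonant averaging of dissipative dispersive equations is justified on finite intervals of slow time in [7]. Closest in method is the work of Kostianko, Titi and Zelik [8], who proved convergence of attractors for Ginzburg–Landau equations with large dispersion and found a gradient structure in the limit. Stable resonant oscillations of distributed self-oscillators are studied in [9]. The amplitude equations we arrive at are those of an explosive wave triad [10] with cubic saturation, and have the same form as those for hexagonal patterns [11].

Here we prove a classification for (1) that holds for all initial conditions and for infinite time. Besides $a$ and the length of the domain, the essential parameters are

$$
\lambda=\sqrt{k\varepsilon},\qquad b=\frac{h_1\varepsilon+h_2k}{\sqrt{h_1h_2k\varepsilon}}\ \ge2 .
$$

Theorem 1 concerns large $\lambda$. Theorem 2 concerns any $\lambda$ and small $a$.

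## II. Methods

*Normal variables.* We measure $x$ in units of $\ell=(h_1h_2/k\varepsilon)^{1/4}$ and work on a circle of length $L$. The Neumann problem on $[0,L/2]$ is the restriction to even solutions. The sign $\int$ denotes the mean over the circle, $\|\cdot\|_r$ the corresponding $L^r$ norm, and $\|\cdot\|=\|\cdot\|_2$.

Let $q_n=2\pi n/L$, let $u_n,v_n$ be the Fourier coefficients of $u,v$, and put

$$
\psi=\sum_n\psi_ne^{iq_nx},\qquad \psi_n=u_n-i\left(\frac{k+h_1q_n^2/\ell^2}{\varepsilon+h_2q_n^2/\ell^2}\right)^{1/2}v_n .
$$

Then $u=\operatorname{Re}\psi$, and (1) becomes $\psi_t+i\lambda\Omega\psi=f(u)$. The operator $\Omega$ multiplies $\psi_n$ by

$$
\omega_n=\omega(q_n),\qquad \omega(q)=\sqrt{1+bq^2+q^4}.
$$

Initial data are taken in $H^1$. Local solutions exist because $H^1$ is an algebra. They are global because $\frac{d}{dt}\|\psi_x\|^2=2\int f'(u)u_x^2$ and $f'$ is bounded above.

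*Resonant lengths.* Since $\omega$ is the length of the vector $(1+q^2,\sqrt{b-2}\,q)$, we have $\omega''\ge2(1+q^2)/\omega\ge c_0>0$. Define

$$
e(q,q')=\omega(q+q')-\omega(q)-\omega(q')=-1+\int_0^q\!\!\int_0^{q'}\omega''(s+s')\,ds'\,ds .\tag{2}
$$

Thus $e\le-1$ when $qq'\le0$, $e$ increases in both arguments when they are positive, and $|e|\ge c_0|qq'|-1$.

We call $L$ *resonant of type* $(n_1,n_2)$, where $1\le n_1\le n_2$, if

$$
\omega_{n_1}+\omega_{n_2}=\omega_{n_3},\qquad n_3=n_1+n_2 .
$$

By (2), each type has exactly one resonant length, and it depends analytically on $b$. We set $S=\{\pm n_1,\pm n_2,\pm n_3\}$ for a resonant length and $S=\emptyset$ otherwise.

**Lemma 1.** *For all $b\ge2$ outside a countable set, no length is resonant of two types, and*

$$
D_4=\omega_{n+n'+n''}-\omega_n-\omega_{n'}-\omega_{n''}\ne0
$$

*whenever at least three of the four indices belong to $S$.*

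We call such $b$ *generic*.

*Proof.* There are countably many conditions, each analytic in $b$, so it suffices to show that none fails identically.

At $b=2$ we have $\omega=1+q^2$, and resonance means $2q_{n_1}q_{n_2}=1$. As $b\to\infty$,

$$
\omega(q)=\sqrt b\,|q|+\frac{|q|^3+|q|^{-1}}{2\sqrt b}+O(b^{-3/2})
$$

locally uniformly in $q\ne0$. The resonant length therefore satisfies

$$
(2\pi/L)^4\to\frac{1-n_1n_2/n_3^2}{3n_1^2n_2^2}.\tag{3}
$$

Two types with the same length for all $b$ would have the same product $n_1n_2$ and the same sum $n_3$, so they coincide.

If $n,n',n''$ include both signs, then $D_4\to-\infty$ as $b\to\infty$. Otherwise we may take them non-negative. If one is zero, then $D_4\to-1$. If all are positive, then $D_4=e(q_n,q_{n'})+e(q_{n+n'},q_{n''})$ increases in each index, and there are three cases.

- All three lie in $S$ and one is at least $n_2$. Then $D_4\ge e(q_{n_3},q_{n_1})>0$.
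- The sum and two summands lie in $S$. These two must equal $n_1$, and the third satisfies $n''\le n_2-n_1$. Then $D_4=e(q_{n_1},q_{n''})+e(q_{n_1+n''},q_{n_1})<0$.
- All three equal $n_1$. Vanishing at $b=2$ forces $n_2/n_1=3/2$, and vanishing for all large $b$ forces $q_{n_1}^4\to1/9$. For this ratio, however, (3) gives $q_{n_1}^4\to76/675$. ∎

Strict convexity also shows that $n+n'=m+m'$ and $\omega_n+\omega_{n'}=\omega_m+\omega_{m'}$ imply $\{n,n'\}=\{m,m'\}$.

*Removal of oscillating terms.* To treat both theorems together we write

$$
\psi_t+i\Lambda\Omega\psi=F(u)=-\alpha u+\beta u^2-\gamma u^3 .\tag{4}
$$

- In **case I**, $(\Lambda,\alpha,\gamma)=(\lambda,a,1)$ and $\lambda\to\infty$.
- In **case II**, we measure $\psi$ in units of $a$ and time in units of $1/a$. Then $(\Lambda,\alpha,\gamma)=(\lambda/a,1,a)$ and $a\to0$.

In both cases $\mu=1/(\Lambda\sqrt\gamma)\to0$. Constants $C$ may depend on $b$, $L$, $\alpha$ and the radius $R$ below, but not on $\mu$, $\gamma\le1$, $\beta\le2$ or the solution.

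Split $\psi=\chi+\zeta$, where $\chi$ contains the modes in $S$, and put $w=\operatorname{Re}\chi$, $z=\operatorname{Re}\zeta$.

A mean such as $\int u^3$ is a sum of monomials $P$ in $\psi_n$ and $\bar\psi_n$. Let $D$ be the sum of the $\omega_n$ over the factors of $P$, with a minus sign for conjugated factors. If $D\ne0$, we integrate by parts in time, as in the normal form method [12]:

$$
P=\frac{d}{dt}\frac{iP}{\Lambda D}-\frac{i}{\Lambda D}\sum_jP^{(j)}.\tag{5}
$$

In $P^{(j)}$ the $j$th factor is replaced by the corresponding Fourier coefficient of $F(u)$, whose modulus is at most $\|F\|_1$.

For quadratic monomials other than $|\psi_n|^2$, we have $|D|=2\omega_n$. For cubic monomials, $|D|$ is either a sum of three frequencies or $|e(q_n,q_{n'})|$. We set aside the resonant triads and the *zero-mode terms* $\bar u|\psi_n|^2$, where $\bar u=\int u$. By (2), the remaining denominators satisfy $\sum D^{-2}<\infty$. Any two indices of a cubic monomial determine the third, so the Cauchy–Schwarz inequality gives

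$$
\sum|D|^{-1}|X_{j_1}Y_{j_2}Z_{j_3}|\le C\|X\|_{\ell^2}\|Y\|_{\ell^2}\sup|Z|.\tag{6}
$$

Hence a sum of such monomials of degree $l=2$ or $3$ with bounded coefficients equals $B'+E$, where

$$
|B|\le C\|\psi\|^l/\Lambda,\qquad |E|\le C\|\psi\|^{l-1}\|F\|_1/\Lambda .\tag{7}
$$

The same holds for any finite sum of non-resonant monomials.

Now suppose $\|\psi\|\le R$, and put

$$
G=1+\gamma\|u\|_4^4,\qquad N=\|\psi\|^2+\gamma\|u\|_4^4 .
$$

We write $X\simeq Y$ if $X-Y=B'+E$ with $|B|\le C\mu\|\psi\|^2$ and $|E|\le C\mu N$. From $\|u\|_3^3\le\|u\|\,\|u\|_4^2$ we obtain $\|F\|_1\le C\|\psi\|G$ and $\|u\|_3^3\le\gamma^{-1/2}N$. So the sums in (7) are $\simeq0$.

The zero-mode terms sum to multiples of $\bar u\|\psi\|^2$ or $\bar u\|\zeta\|^2$, up to finitely many non-resonant monomials. By (4), $\bar u=m'$ with $m=-\operatorname{Im}\psi_0/\Lambda$. Therefore

$$
\bar u\|\zeta\|^2=(m\|\zeta\|^2)'-2m\int zF(u)\simeq0,\tag{8}
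$$

since $\int|zF(u)|\le C(N+\|u\|_3^3)$. The same argument applies to $\bar u\|\psi\|^2$. For generic $b$ we conclude that

$$
\int u^2\simeq\tfrac12\|\psi\|^2,\quad \int z^2\simeq\tfrac12\|\zeta\|^2,\quad \int wz^2\simeq\int z^3\simeq\int zF(w)\simeq0 .\tag{9}
$$

The last relation uses Lemma 1 and the remark after it. Likewise, $\int u^3$ is $\simeq$ its triad terms, which are $O(\|\chi\|^3)$.

## III. Results

### A. Overview of wave types

Let $L$ be resonant, and let $\theta_j=\pm q_{n_j}x-\lambda\omega_{n_j}t+\varphi_j$. The sign gives the direction of propagation. For $n_1<n_2$, a *multi-envelope train* is

$$
\begin{aligned}
W&=\beta y\,[\cos\theta_1+\cos\theta_2+\cos(\theta_1+\theta_2)]\\
&=\beta y\left[\cos\theta_1+2\cos\tfrac{\theta_1}2\,\cos\left(\theta_2+\tfrac{\theta_1}2\right)\right].
\end{aligned}\tag{10}
$$

It has $n_1$ envelopes, each riding on a crest of a long wave, and $n_2/n_1+1/2$ wavelets per envelope. For $n_1=n_2$, a *fixed-shape train* is

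$$
W=\beta y\left[\sqrt{\frac{4-3y}{2-3y}}\,\cos\theta_1+\cos2\theta_1\right].\tag{11}
$$

A *regime* is a single train ($\nu=1$) or a pair of trains with opposite directions and the same amplitude ($\nu=2$). The amplitude must solve

$$
\sigma_\nu(y)=a/\beta^2,\qquad 0<y<2/3,\tag{12}
$$

where

$$
\sigma_\nu(y)=\begin{cases}y-\frac34(6\nu-1)y^2,&n_1<n_2,\\[4pt] y-\frac34y^2\left(4\nu-1+\dfrac{4\nu-2}{2-3y}\right),&n_1=n_2.\end{cases}
$$

These functions are strictly concave. Put $s_\nu=\max\sigma_\nu$, so that $s_2<s_1$. For $a/\beta^2<s_\nu$, equation (12) has two roots $y_-<y_+$.

A solution *follows* a regime $W$ with accuracy $\eta$ if $\sup_x|u-W|\le\eta$ for phases $\varphi_j(t)$ with $|\varphi_j'|\le\eta$. We call the regime *stable* if for every $\eta>0$ there is $r>0$ with the following property. For all large $\lambda$, every $\psi$ starting within $H^1$ distance $r$ of the regime follows it with accuracy $\eta$ for all $t\ge0$.

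**Theorem 1.** *Fix a generic $b$, a length $L$, a threshold $0<a<1$ and an accuracy $\eta>0$. For all sufficiently large $\lambda$ the following hold.*

*(a) On the circle, every solution either decays exponentially or, from some moment on, follows one regime with accuracy $\eta$. All solutions decay if $L$ is non-resonant or $a/\beta^2>s_1$.*

*(b) If $L$ is resonant and $a/\beta^2<s_1$, the single trains with amplitude $y_+$ are stable. The trains with amplitude $y_-$, and all pairs, are not stable on the circle. If $n_1<n_2$, the stable train is followed by a solution that is exactly periodic in a moving frame: $\psi(x,t+T)=\psi(x-\xi,t)$ for some $T>0$ and $\xi$.*

*(c) On $[0,L/2]$ with Neumann conditions, every solution either decays exponentially or eventually follows a train together with its mirror image. All solutions decay if $L$ is non-resonant or $a/\beta^2>s_2$. If $L$ is resonant and $a/\beta^2<s_2$, the pair with amplitude $y_+$ is stable.*

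In (c), the train is reflected indefinitely and passes through its own reflection. For $s_2<a/\beta^2<s_1$, a train circulates forever on the circle, but walls destroy it and two mirror-image trains annihilate. This gives the following classification.

| Length | Reflecting | Non-reflecting | Decay |
|---|---|---|---|
| $n_1<n_2$, multi-envelope | $a/\beta^2<\frac1{33}$ | $\frac1{33}<a/\beta^2<\frac1{15}$ | $a/\beta^2>\frac1{15}$ |
| $n_1=n_2$, fixed shape | $a/\beta^2<s_2\approx0.0323$ | $s_2<a/\beta^2<s_1$ | $a/\beta^2>s_1\approx0.0776$ |
| non-resonant | none | none | all $a$ |

The multi-envelope boundaries are $a=(31-\sqrt{957})/2\approx0.032$ and $a=(13-\sqrt{165})/2\approx0.077$.

**Theorem 2.** *Fix any $\lambda>0$, a generic $b$, a resonant length with $n_1<n_2$, and $\eta>0$. For all sufficiently small $a>0$, some solution on the circle follows the train (10) with $\beta y=a$, with accuracy $\eta a$, for all $t\ge0$.*

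The envelopes in (10) outrun the wavelets, as observed in [2, 3]. To see this, let $c_j=\omega_{n_j}/q_{n_j}$. The function $(\omega/q)^2=b+q^2+q^{-2}$ decreases for $q<1$ and increases for $q>1$. So $c_2\ge c_1$ would imply $c_3>c_2\ge c_1$. This is impossible, because resonance makes $c_3$ a weighted mean of $c_1$ and $c_2$. Hence $c_2<c_3<c_1$. The envelope moves at speed $\lambda c_1$, and the wavelets at a weighted mean of $\lambda c_2$ and $\lambda c_3$.

### B. Reduction to the resonant modes

**Lemma 2.** *In case I there is $R$, independent of large $\lambda$, such that every solution eventually satisfies $\|\psi\|\le R$. Solutions with $\|\psi(0)\|$ bounded remain bounded uniformly in $\lambda$.*

*Proof.* By (7), with no restriction on the size of $\psi$,

$$
\int u^2=\tfrac12\|\psi\|^2+B'+E,\qquad |B|\le \frac C\lambda\|\psi\|^2,\quad |E|\le \frac C\lambda\|\psi\|\,\|f\|_1 .
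$$

Put $\varrho=(1+\|\psi\|^2)^{1/2}$ and $H=\|\psi\|^2+B/\varrho$. Since $\varrho\varrho'=\int uf$,

$$
H'\le2\int uf+\int u^2+\frac C\lambda\left(1+\int u^4\right)-\frac{\|\psi\|^2}{2\varrho}\le C-\frac{\|\psi\|^2}{2\varrho}.
$$

The claim follows because $H$ is comparable to $\|\psi\|^2$. ∎

For $n\in S$ put $A_n=e^{i\Lambda\omega_nt}\psi_n$ and $I=\sum|A_n|^2$. From now on, $A_1,A_2,A_3$ abbreviate $A_{n_1},A_{n_2},A_{n_3}$. By Lemma 1, the resonant part of the mean of the primitive of $F(w)$ is

$$
\Phi(A)=-\frac\alpha4I+\beta(T_++T_-)-\frac{3\gamma}{32}\left(2I^2-\sum_{n\in S}|A_n|^4\right).\tag{13}
$$

Here $T_+=\frac12\operatorname{Re}(A_1A_2\bar A_3)$ if $n_1<n_2$, and $T_+=\frac14\operatorname{Re}(A_1^2\bar A_3)$ if $n_1=n_2$. The term $T_-$ is the same expression for the negative indices. The Euclidean gradient is $\nabla\Phi=2\,\partial\Phi/\partial\bar A$.

**Lemma 3.** *Let $\mu$ be small. On any time interval that starts at $t_0$ and on which $\|\psi\|\le R$, the following hold.*

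*(i) The non-resonant part satisfies*

$$
\|\zeta(t)\|^2\le e^{-\alpha(t-t_0)}\|\zeta(t_0)\|^2+C\mu,\qquad \|\zeta_x(t)\|^2\le Ce^{-\alpha(t-t_0)/4}\|\zeta_x(t_0)\|^2+C .
$$

*(ii) There is $\tilde A=A+O(\mu)$, depending continuously on $\psi$ and $t$, such that*

$$
\tilde A'=\nabla\Phi(\tilde A)+E,\qquad \int_t^{t+1}|E|\le C\left(\|\zeta(t)\|+\sqrt\mu\right).\tag{14}
$$

*Moreover:*

*(iii) There is $r_0>0$, independent of $\mu$, such that $\|\psi(t_0)\|\le r_0$ implies exponential decay.*

*Proof.* (i) We have

$$
\tfrac12\tfrac{d}{dt}\|\zeta\|^2=\int zF(w)-\alpha\int z^2+\beta\int(2wz^2+z^3)-\gamma\int z^2(3w^2+3wz+z^2).
$$

The last bracket is at least $z^2/4$. Also $N\le C(1+\gamma\|z\|_4^4)$, since $w$ is bounded. Thus (9) gives

$$
\left(\tfrac12\|\zeta\|^2+B\right)'\le-\frac\alpha2\|\zeta\|^2-\frac\gamma8\|z\|_4^4+C\mu,\qquad|B|\le C\mu .
$$

This proves the first estimate. It also shows that

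$$
\int_t^{t+1}G\le C.\tag{15}
$$

For the derivative,

$$
\tfrac12\tfrac{d}{dt}\|\zeta_x\|^2=-\alpha\int z_x^2+2\beta\int uz_x^2-3\gamma\int u^2z_x^2+\int F'(u)w_xz_x .\tag{16}
$$

Since $\|F'(u)\|\le CG^{1/2}$, the last term is at most $CG^{1/2}\|\zeta_x\|$. For the same reason, the Fourier coefficients of the forcing $F'(u)u_x$ are at most $CG^{1/2}(1+\|\zeta_x\|)$.

We apply (5) and (6) to the first two terms of (16). The second contains no resonant triad, because two of its factors lie outside $S$. The remainders are at most $C\mu G(1+\|\zeta_x\|^2)$.

The zero-mode term is treated as in (8), and leaves a multiple of $m\frac d{dt}\|\zeta_x\|^2$. By (16) and $|u|\le\gamma^{-1/2}(1+\gamma u^2)$, this is at most

$$
C\mu G(1+\|\zeta_x\|^2)+C\mu\gamma\int u^2z_x^2 .
$$

The third term of (16) absorbs the last integral. We obtain a quantity $K=\frac12(1+O(\mu))\|\zeta_x\|^2$ with

$$
K'\le(-\alpha/2+C\mu G)K+CG .
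$$

Gronwall's inequality and (15) give the second estimate.

(ii) The derivative $A_n'$ is $e^{i\Lambda\omega_nt}$ times the $n$th Fourier coefficient of $F(u)$. Replacing $u$ by $w$ changes it by at most $\|F(u)-F(w)\|_1\le C\|\zeta\|G$.

The resonant terms of the resulting polynomial form $\nabla\Phi(A)$. The other terms are finitely many monomials in $A$ and $\bar A$, multiplied by $e^{i\Lambda Dt}$ with $D\neq0$. Integrating them by parts defines $\tilde A$ and leaves a remainder $O(G/\Lambda)$. Now use (i) and (15).

(iii) Apply (9) to $\frac12\frac d{dt}\|\psi\|^2=\int uF(u)$. This gives

$$
\left(\tfrac12\|\psi\|^2+B\right)'\le-\left(\frac\alpha2-C\|\psi\|-C\mu\right)\|\psi\|^2,\qquad |B|\le C\mu\|\psi\|^2,
$$

and the claim follows. ∎

### C. Multi-envelope and fixed-shape trains

We now find all critical points of $\Phi$ in case I. Put $g_j=a+\frac32I-\frac34|A_j|^2>0$, and let $\nu$ be the number of directions with non-zero amplitudes.

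*Multi-envelope type.* The equation $A'=\nabla\Phi$ reads

$$
\begin{aligned}
2A_1'&=-g_1A_1+\beta\bar A_2A_3,\\
2A_2'&=-g_2A_2+\beta\bar A_1A_3,\\
2A_3'&=-g_3A_3+\beta A_1A_2,
\end{aligned}\tag{17}
$$

with the same equations for the opposite direction. At a critical point, $g_j|A_j|^2=\beta A_1A_2\bar A_3\ge0$ for each $j$. The function $s\mapsto(a+\frac32I-\frac34s)s$ increases on $[0,I]$, so the three moduli have a common value $M$.

If $M>0$, then $a+\frac32I=\beta M+\frac34M^2$. The right side increases in $M$, so both directions have the same $M$ when both are present. Substituting $I=3\nu M^2$ and $M=\beta y$ gives (10) and (12).

Consider perturbations that keep one direction absent ($\nu=1$), or keep the two directions mirror-symmetric ($\nu=2$). At fixed moduli, $\Phi$ is largest exactly when $A_1A_2\bar A_3>0$. The Jacobian of the right side of (17) with respect to the moduli has

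- diagonal entries $-\beta M-3\nu M^2+\frac32M^2$,
- off-diagonal entries $\beta M-3\nu M^2$.

Its eigenvalues are $\beta M\sigma_\nu'(y)$ and, twice, $-2\beta M+\frac32M^2<0$. So $y_+$ gives a torus of strict local maxima, and $y_-$ does not.

*Fixed-shape type.* Now $A_2$ is identified with $A_1$, and $\beta$ in the last equation of (17) becomes $\beta/2$. If $A_1=0$ at a critical point, then $A_3=0$. Otherwise $A_1^2\bar A_3>0$, and $X=|A_1|^2$ and $Y=|A_3|$ satisfy

$$
g_1=\beta Y,\qquad g_3=\beta X/(2Y).
$$

Since $g_1>\frac32Y^2$, we have $Y<2\beta/3$. Subtracting the two equations gives

$$
X=Y^2\,\frac{4\beta-3Y}{2\beta-3Y}.
$$

Thus $a+\frac32I=\beta Y+\frac34X$ increases in $Y$, and again the two directions have equal amplitudes if both are present. With $I=\nu(X+Y^2)$ and $Y=\beta y$ we obtain (11) and (12).

For the same perturbations as above, $\Phi$ is largest in the phase at $A_1^2\bar A_3>0$. There the moduli grow at the relative rates $(G_1-a)/2$ and $(G_3-a)/2$, where

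$$
G_1=\beta Y-\tfrac34\left[(2\nu-1)X+2\nu Y^2\right],\qquad G_3=\frac{\beta X}{2Y}-\tfrac34\left[2\nu X+(2\nu-1)Y^2\right].
$$

Along the curve $X(Y)$ we have $G_1=G_3=\beta^2\sigma_\nu(Y/\beta)$. Differentiating and using Cramer's rule,

$$
\det\frac{\partial(G_1,G_3)}{\partial(X,Y)}=\beta\sigma_\nu'(y)\left(\frac34-\frac\beta{2Y}\right).
$$

The bracket is negative, and $\partial_XG_1<0$. Hence the Hessian of $\Phi$ in the moduli is negative definite at $y_+$ and indefinite at $y_-$.

*The remaining perturbations.* For a single train, exciting the opposite direction lowers $\Phi$ quadratically, by (13). So the single trains with $y_+$ are strict local maxima in the whole amplitude space.

A pair is never a local maximum in the whole space. To see this, keep $I$ fixed and rescale the amplitudes of each direction. The terms $\beta T_\pm$ and $\frac3{32}\sum|A_n|^4$ are strictly convex in the intensities of the two directions. Transferring intensity from one direction to the other therefore increases $\Phi$.

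### D. Long-time behaviour

The critical set of $\Phi$ consists of the origin and finitely many tori, and $\Phi$ is constant on each component. We need a version of the standard fact that gradient flows have no chain recurrence outside their critical set [13].

**Lemma 4.** *Let $\tilde A$ stay in a fixed ball and satisfy $\tilde A'=\nabla\Phi(\tilde A)+E$, with $\int_t^{t+1}|E|\le\delta$ for all $t$. Given $\eta>0$, the following hold for small $\delta$.*

- *Eventually $\tilde A$ stays within $\eta$ of one component of the critical set.*
- *If $\tilde A$ starts close enough to a torus of strict local maxima, it stays within $\eta$ of that torus.*
- *The time needed to first come within $\eta$ of the critical set is bounded independently of $\delta$.*

*Proof.* We may take $\eta$ small. For $t<t'$,

$$
\Phi(\tilde A(t'))-\Phi(\tilde A(t))\ge\int_t^{t'}|\nabla\Phi|^2-C\delta(1+t'-t).
$$

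Fix $\eta'<\eta/2$. Call a maximal time interval spent farther than $\eta'$ from the critical set an *excursion*. For small $\delta$, the increment of $\Phi$ during an excursion is at least $\frac12\int|\nabla\Phi|^2-C\delta$. So the length of an excursion is bounded in terms of $\eta'$.

An excursion that goes from distance $\eta'$ to distance $\eta$ crosses the shell between distances $\eta/2$ and $\eta$. Both the crossing time and $|\nabla\Phi|$ in the shell are bounded below. From the crossing until the end of the excursion, $\Phi$ therefore exceeds its initial value by some $\kappa>0$ independent of $\eta'$.

Choose $\eta'$ so that $\Phi$ is within $\kappa/3$ of the critical value on each $\eta'$-neighbourhood. Then each excursion that reaches distance $\eta$ ends at a strictly higher critical level, and every other excursion returns to the component it left. So only finitely many reach distance $\eta$, and none of them can start from a local maximum. ∎

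*Proof of Theorem 1.* By Lemmas 2 and 3, every solution eventually satisfies $\|\zeta\|\le C\sqrt\mu$, $\|\zeta_x\|\le C$, and (14) with an error $O(\sqrt\mu)$. Since

$$
\|\zeta\|_\infty^2\le C\|\zeta\|(\|\zeta\|+\|\zeta_x\|),\tag{18}
$$

$\zeta$ is also uniformly small.

By Lemma 4, $A$ eventually stays near one component of the critical set. If this is the origin, or if $S$ is empty, Lemma 3(iii) gives exponential decay. Otherwise $u$ is close to one of the regimes found in Sec. III C. By (14), the phases change little over unit time. Interpolating them linearly between integer times gives $|\varphi_j'|\le\eta$. This proves (a).

If $\psi(0)$ is within $r$ of a torus of local maxima, the error in (14) is $O(r+\sqrt\mu)$ from the start. Lemma 4 and (18) then give stability.

Near a critical torus that is not a local maximum, there are points where $\Phi$ exceeds the critical value. The gradient trajectory of such a point tends to another component. By (14) and Gronwall's inequality, the solution with this initial amplitude and $\zeta(0)=0$ tracks that trajectory on any fixed time interval as $\lambda\to\infty$. So the regime is not stable.

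The same arguments in the space of even solutions, where $A_{-n}=A_n$, prove (c).

It remains to construct the periodic solution in (b). Let $\chi_*$ be the stable right-moving train with real positive amplitudes, and put

$$
\mathcal K=\{\psi:\ \psi_{n_1},\psi_{n_2}\in\mathbb R,\ \ \|\chi-\chi_*\|\le r,\ \ \|\zeta\|\le r,\ \ \|\zeta_x\|\le C_1\}.
$$

This set is convex and compact in $L^2$. Take $r$ small and $C_1$ larger than the limiting bound on $\|\zeta_x\|$ in Lemma 3(i). Solutions starting in $\mathcal K$ remain near the torus and are bounded in $H^1$. By Lemmas 3 and 4, after a time $T_0$ independent of large $\lambda$ they satisfy the last two inequalities defining $\mathcal K$. They are also within any prescribed fraction of $r$ from the torus.

The continuous phase

$$
\vartheta=n_2\arg\psi_{n_1}-n_1\arg\psi_{n_2},\qquad\vartheta(0)=0,
$$

has derivative $-\lambda(n_2\omega_{n_1}-n_1\omega_{n_2})+O(1)$. This is negative, because $c_1>c_2$. Choose an integer $J$ so large that the time $T(\psi)$ at which $\vartheta=-2\pi n_1J$ exceeds $T_0$ on all of $\mathcal K$. At that time, the translation making $\arg\psi_{n_1}=0$ also makes $\psi_{n_2}$ positive, so it returns the solution to $\mathcal K$.

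This return map is continuous in $L^2$. Indeed, $f'$ is bounded above, so solutions depend Lipschitz continuously on their data in $L^2$, and $\vartheta$ is strictly monotone. Schauder's theorem gives a fixed point, which is the required solution. ∎

*Remark.* Exact tuning of the length is unnecessary. Near a resonant length $L_*$, the non-zero denominators obey the same bounds. If $|L-L_*|\le d/\lambda$, define $A_3$ using the frequency $\omega_{n_1}+\omega_{n_2}$. The detuning then only adds $O(d)$ to the error in (14). The conclusions for $L_*$ therefore hold throughout this window when $d$ is small.

### E. Threshold trains at small $a$

*Proof of Theorem 2.* We use case II with $R=4$ and $\eta<1/8$. Start from

$$
\psi(0)=s\sum_{j=1}^3e^{iq_{n_j}x},\qquad |s-1|\le2\eta .
$$

While $\|\psi\|\le4$, Lemma 3 gives $\|\zeta\|\le C\sqrt\mu$ and $\|\zeta_x\|\le C$. It also shows that $\tilde A$ obeys (17) with $g_j=\beta=1$, up to an error whose integral over unit time is $O(\delta)$, where $\delta=\sqrt\mu+a\to0$. We drop the tilde.

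The left-moving amplitudes start at $O(\delta)$ and are linearly damped, so they remain $O(\delta)$. The quantities

$$
|A_1|^2-|A_3|^2,\qquad|A_2|^2-|A_3|^2,\qquad\operatorname{Im}(A_1A_2\bar A_3)
$$

satisfy linear equations with rates $-1$, $-1$ and $-3/2$, up to the same error. They also remain $O(\delta)$.

Put $M=|A_3|$. As long as $1/2\le M\le3/2$, continuity gives $\arg(A_1A_2\bar A_3)=O(\delta)$ and $\|\psi\|<4$. Hence

$$
2M'=M(M-1),
$$

again up to an error $O(\delta)$ over unit time. So for small $\delta$, if $M$ touches $1\pm\eta$, it passes strictly beyond that level before it can return to $1$.

Let $U_\pm$ be the set of $s$ for which $M$ is strictly beyond $1\pm\eta$ at some time before it touches $1\mp\eta$. These sets are relatively open and disjoint, and they contain the endpoints $1\pm2\eta$ respectively. By connectedness, some $s$ belongs to neither. For this $s$, we have $|M-1|<\eta$ for all $t\ge0$.

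We now apply (18), interpolate the phases as before, and return to the original units. This gives accuracy $C\eta a$, which suffices because $\eta$ is arbitrary. ∎

## IV. Discussion

Fixed-shape and multi-envelope propagation, each with and without reflection, were identified by simulation in [3]. Theorem 1 establishes all four for wave trains in the same equations. It supplies their amplitudes, their stability and sharp boundaries between them. It also shows that no initial condition leads to anything else in the limit considered.

The averaging proposed in [3] therefore works, provided the slow component is itself treated as a resonant wave. Without resonance, every solution decays, however many carriers it contains. With resonance, the wavelets drive the long wave through the quadratic term, and the crests of the long wave amplify the wavelets. A reflected train adds cubic loss and no gain. This is why the coefficient $15$ becomes $33$, and why there is a range of non-reflecting waves.

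The theorem also answers the question about the hierarchy in this limit. To leading order, a stable regime has at most two independent phases. No stable level lies above the train of envelopes.

These results have a limited range. The value of $\lambda$ required in Theorem 1 is not estimated and depends on $L$, whereas the main simulations of [3] have $\lambda\approx0.3$. Our thresholds are therefore not predictions for the parameter diagram given there. Theorem 2 covers that value of $\lambda$, for generic $b$, but it gives trains of threshold amplitude, for which we do not claim stability. The envelopes in (10) touch at nodes, while the simulated ones are separated by non-oscillating tails.

We have not treated solitary envelopes on the line, the intermediate and double-envelope regimes, or Lengyel–Epstein kinetics. On a long circle at fixed $\lambda$, many triads are nearly resonant at once. That is the natural setting in which to look for well-separated envelopes and for higher levels of the hierarchy.
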